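\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{claim}[theorem]{\indent\sc Claim}
\numberwithin{equation}{section}
\newcommand{\Lip}{\mathrm{Lip}\,}
\newcommand{\LIP}{\mathbf{Lip}\,}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\epsilon}
\begin{document}

\title[Sharp H\"older exponents]{Sharp H\"older exponents for the Cheeger constant and the $p$-Laplacian under Gromov-Hausdorff convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast $(\lambda_{1,p}(X))^{-1/p}$ can vary with the space $X$ and the exponent $p\in[1,\infty]$ under a lower Ricci curvature bound, allowing collapse. With respect to the $L^\infty$-Gromov-Wasserstein distance it is $1/2$-H\"older uniformly in $p$, and $\alpha$-H\"older for every $\alpha<1$ when $p>1$ is fixed. It is log-Lipschitz in $1/p$. The critical exponents $1/2$ and $1$ and the logarithm are sharp. We also prove almost Lipschitz estimates for heat kernels and for the whole spectrum of the Laplacian.
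\end{abstract}

\maketitle

\section{Introduction}
A \textit{compact metric measure space} is a compact metric space $(X,d_X)$ with a Borel probability measure $\upsilon_X$ of full support. For $1\le p\le\infty$ put
\[c_p(f):=\inf_{c\in\mathbf{R}}\|f-c\|_{p},\qquad \Lambda(X,p):=\sup_f\frac{c_p(f)}{\|\Lip f\|_{p}},\]
where $f$ ranges over nonconstant Lipschitz functions and $\Lip f$ is the pointwise Lipschitz constant. If $X$ is a point, put $\Lambda(X,p):=0$.

Fix $K\le0$, $2\le N<\infty$ and $D>0$. Let $\RR=\RR(N,K,D)$ be the class of compact $\mathrm{RCD}(K,N)$ spaces of diameter at most $D$. It contains the closed Riemannian manifolds with $\dim\le N$, $\mathrm{Ric}\ge K$ and $\diam\le D$, and their measured Gromov-Hausdorff limits. On this class (see \cite[Section 2.2]{Ho}),
\[\frac1{\Lambda(X,p)}=\begin{cases}h(X)&\text{if }p=1,\\ (\lambda_{1,p}(X))^{1/p}&\text{if }1<p<\infty,\\ 2/\diam X&\text{if }p=\infty,\end{cases}\]
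where $h$ is the Cheeger constant and $\lambda_{1,p}$ is the first positive eigenvalue of the $p$-Laplacian. Honda \cite{Ho} proved that on Ricci limit spaces this function of $(X,p)$ is upper semicontinuous, continuous in $p$, and jointly continuous where $p>1$. Our purpose is to find its modulus of continuity.

The \textit{distortion} of a coupling of $\upsilon_X$ and $\upsilon_Y$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y)$ and $(x',y')$ in its support. Let $\DD(X,Y)$ be the infimum of the distortions of all couplings. This is twice the $L^\infty$-Gromov-Wasserstein distance \cite{Me}. On $\RR$ it induces the measured Gromov-Hausdorff topology, and it is H\"older equivalent to the Gromov-Hausdorff-Prokhorov distance (Proposition \ref{ghp}).

Our main result is the following.

\begin{theorem}\label{main}
Let $X,Y\in\RR(N,K,D)$.
\begin{enumerate}
\item For all $p,q\in[1,\infty]$, with $\sigma:=|1/p-1/q|$,
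\[|\Lambda(X,p)-\Lambda(Y,q)|\le C(N,K,D)\Big(\DD(X,Y)^{1/2}+\sigma\log\frac e\sigma\Big).\]
If $K=0$, then also $|\Lambda(X,p)^{1/2}-\Lambda(Y,p)^{1/2}|\le\DD(X,Y)^{1/2}$.
\item For all $1<p\le\infty$ and $0<\alpha<1$,
\[|\Lambda(X,p)-\Lambda(Y,p)|\le C(N,K,D,p,\alpha)\,\DD(X,Y)^\alpha.\]
\item In $(1)$, the exponent $1/2$ cannot be increased, even for $p=q=1$, and $\sigma\log(e/\sigma)$ cannot be replaced by a function of smaller order. Statement $(2)$ is false for $\alpha>1$.
\end{enumerate}
\end{theorem}

Thus the critical H\"older exponent is $1/2$ for the Cheeger constant and $1$ for every $p>1$. We do not know whether $(2)$ holds at the endpoint $\alpha=1$ when $1<p<\infty$.

The closest earlier results are the following.
\begin{enumerate}
\item Ambrosio-Honda \cite{AH} proved the joint continuity on $\RR\times[1,\infty]$, which had been conjectured in \cite{Ho}. Nobili-Renzi-Vitillaro \cite{NRV} proved the continuity of $\lambda_{1,p}$, for fixed $1<p<\infty$, along sequences of essentially non-branching $\mathrm{CD}(K,N)$ spaces.
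\item The continuity of the spectrum of the Laplacian is due to Cheeger-Colding \cite{CC} and Gigli-Mondino-Savar\'e \cite{GMS}. That of heat kernels is due to Ding \cite{Di} and Ambrosio-Honda-Tewodrose \cite{AHT}.
\item Burago-Ivanov-Kurylev \cite{BIK} used couplings of small distortion to compare the spectra of averaging operators at a fixed radius; see also \cite{In} for graph Laplacians. E.~Milman \cite{Mi} proved stability of the Cheeger constant up to multiplicative constants under convexity assumptions.
\end{enumerate}
The results in the first two items give no rate. To our knowledge, no rate depending only on $N,K,D$ was known, even for $p=2$.

Part $(2)$ of Theorem \ref{main} rests on the following estimate for the heat kernels $H^X_t$ and $H_t^Y$.

\begin{theorem}\label{heat}
Let $X,Y\in\RR(N,K,D)$ have a coupling with support $Z$ and distortion at most $\e>0$, and let $0<\alpha<1$. There is $C=C(N,K,D,\alpha)$ such that
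\[|H^X_t(x,x')-H^Y_t(y,y')|\le\Big(\frac\e{\sqrt t}\Big)^\alpha\frac{C}{\upsilon_X(B_{\sqrt t}(x))}\exp\Big(-\frac{d_X(x,x')^2}{Ct}\Big)\]
for all $\e^2\le t\le1$ and $(x,y),(x',y')\in Z$.
\end{theorem}

Applications include a H\"older estimate for all eigenvalues of the Laplacian with one constant (Corollary \ref{spec}), and the sharp rate in Grosjean's theorem (Corollary \ref{gros}).

The proofs have three steps.
\begin{enumerate}
\item We use optimal transport and duality to transplant Lipschitz functions from $X$ to $Y$. This gives Theorem \ref{main} $(1)$. Wasserstein geodesics with bounded densities were used for qualitative stability in \cite{NRV}.
\item The time integral of the energy along the Hopf-Lax flow depends on the space in a Lipschitz way. From this we show that the difference of the heat flows at one scale is at most a small multiple of a weighted supremum of the differences at smaller scales. This gives Theorem \ref{heat}. Here we use Kuwada's coupling argument \cite{Ku}, in the way Mondino-Semola \cite{MS} use it to propagate Laplacian bounds.
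\item For an almost minimizer of the $p$-Rayleigh quotient, the Bakry-\'Emery inequalities are almost equalities. This regularity allows us to sum the errors of Theorem \ref{heat} over dyadic scales, and gives Theorem \ref{main} $(2)$.
\end{enumerate}

Section 2 collects known facts and constructs the transplantation. Section 3 proves Theorem \ref{main} $(1)$, $(2)$ and Theorem \ref{heat}. Section 4 contains the examples for $(3)$ and the applications.

\section{Preliminaries}
\subsection{Notation}
We write $\LIP f$ for the global Lipschitz constant, $P_t$ for the heat flow, and $\Delta\le0$ for its generator. The letter $C$ denotes positive constants depending only on $N,K,D$ and, in subsections 3.2 and 3.3, on the exponents fixed there. A \textit{dyadic} number is an integer power of $2$. Sums over $h$ run over dyadic numbers.

\subsection{Metric measure spaces}
We use the following known facts.

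\begin{theorem}\label{known}
Let $X\in\RR$, and write $d=d_X$ and $\upsilon=\upsilon_X$.
\begin{enumerate}
\item[(a)] \cite{St,Ch,AGS2} $X$ is geodesic, and $\upsilon(B_R(x))\le C(R/r)^N\upsilon(B_r(x))$ for $0<r\le R$. Lipschitz functions are dense in $H^{1,2}$. For such a function $f$, the minimal weak upper gradient is $\Lip f$, and $\LIP f=\|\Lip f\|_\infty$.
\item[(b)] \cite[Theorem 1.2, Corollary 1.2, Section 3]{JLZ} For $0<t\le2$,
\[\frac{e^{-Cd(x,\cdot)^2/t}}{C\upsilon(B_{\sqrt t}(x))}\le H_t(x,\cdot),\]
\[H_t(x,\cdot)+\sqrt t\,\Lip H_t(x,\cdot)+t|\Delta H_t(x,\cdot)|\le\frac{Ce^{-d(x,\cdot)^2/Ct}}{\upsilon(B_{\sqrt t}(x))}.\]
\item[(c)] \cite{AGS2,Gi} $W_2(H_t(x,\cdot)\upsilon,H_t(x',\cdot)\upsilon)\le e^{|K|t}d(x,x')$. By Laplacian comparison, $P_t(d(x,\cdot)^2)\le d(x,\cdot)^2+Ct$.
\item[(d)] \cite[Lemma 3.1]{MN} For $x\in X$ and $r\le4$ there is $\chi:X\to[0,1]$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$, with $r\,\LIP\chi+r^2\|\Delta\chi\|_\infty\le C$.
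\item[(e)] \cite{AGS2,Sa,EKS} For Lipschitz $f$,
\begin{gather}
\Lip P_tf\le e^{|K|t}P_t(\Lip f),\label{be}\\
(\Lip P_tf)^2+\tfrac{2t}N(\Delta P_tf)^2\le e^{2|K|t}P_t((\Lip f)^2)\quad\text{a.e.},\label{bl}\\
2te^{-2|K|t}(\Lip P_tf)^2\le P_t(f^2)-(P_tf)^2\le2te^{2|K|t}P_t((\Lip f)^2).\label{var}
\end{gather}
The first inequality in \eqref{var} holds for all bounded $f$. If $\inf f>0$, the standard consequence of \eqref{be} is
\begin{equation}\label{lsi}
P_t(f\log f)-P_tf\log P_tf\le te^{2|K|t}P_t((\Lip f)^2/f).
\end{equation}
\item[(f)] \cite[Section 3]{AGS1} For Lipschitz $f$, the function
\[Q_sf(x):=\min_{x'}\{f(x')+d(x,x')^2/2s\}\]
satisfies $\partial_sQ_sf=-\frac12(\Lip Q_sf)^2$ for a.e.\ $(s,x)$.
\item[(g)] For $1<s<\infty$ and probability measures $\rho_0\upsilon$ and $\rho_1\upsilon$, there is a $W_s$-optimal probability measure $\nu$ on geodesics $\gamma:[0,1]\to X$ joining them, such that for each $t$ the law of $\gamma_t$ has a density $\rho_t$ and
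\[\rho_t(\gamma_t)\le e^{|K|d(\gamma_0,\gamma_1)^2/6}\rho_0(\gamma_0)^{1-t}\rho_1(\gamma_1)^t\quad\nu\text{-a.e.}\]
\end{enumerate}
\end{theorem}

To see (g), recall that $X$ is non-branching \cite{De}, hence satisfies $\mathrm{CD}_s(K,N)$ by \cite[Theorem 1.1]{ACCMS}. In a non-branching space this condition holds pointwise along the optimal plan (see \cite{St,ACCMS}). Since the distortion coefficients satisfy $\tau^{(t)}_{K,N}(l)\ge te^{-|K|l^2/6N}$, (g) follows from the arithmetic-geometric mean inequality.

The next lemma is local hypercontractivity; see \cite[Section 5.5]{BGL}.

\begin{lemma}\label{hyper}
For $1<p<\infty$ there is $b=b(p,K)\ge1$ such that
\[P_h((P_{bh}u)^2)\le(P_{(b+1)h}(u^p))^{2/p}\]
for all bounded $u\ge0$ and $0<h\le1/(b+1)$.
\end{lemma}
\begin{proof}
We may assume $\inf u>0$. Put $t=(b+1)h$, $c=e^{-2|K|}$, $q(s)=1+(p-1)(t/s)^c$, $u_s=P_{t-s}u$ and $I(s)=P_s(u_s^{q(s)})$. By \eqref{lsi},
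\[q^2I\,(\log I^{1/q})'=q'\big(P_s(u_s^q\log u_s^q)-I\log I\big)+q^2(q-1)P_s\big(u_s^{q-2}(\Lip u_s)^2\big)\ge0.\]
Choose $b$ so that $q(h)\ge2$, and compare $s=h$ with $s=t$.
\end{proof}

\subsection{Gromov-Hausdorff convergence}
Let $d_{GHP}(X,Y)$ be the infimum of those $\eta$ for which $X$ and $Y$ embed isometrically in one metric space with Hausdorff and Prokhorov distances less than $\eta$.

\begin{proposition}\label{ghp}
On $\RR$ we have $d_{GHP}\le\DD\le Cd_{GHP}^{1/N}$.
\end{proposition}
\begin{proof}
The first inequality follows by gluing $X$ and $Y$ along the support of a coupling. For the second, take an embedding as above with $\eta\le1$. Choose $r=C\eta^{1/N}$ so that all $r$-balls in $X$ have measure at least $\eta$. Let $A\subset X$ be closed and nonempty, and let $A^r$ denote its closed $r$-neighborhood.

If some point of $X$ has distance $r$ from $A$, the $r$-ball about it lies in $A^{2r}\setminus A$. Hence $\upsilon_X(A)\le\upsilon_X(A^{2r})-\eta\le\upsilon_Y(A^{2r+\eta})$. Otherwise $X\subset A^r$ by connectedness, so $Y\subset A^{r+\eta}$ and again $\upsilon_X(A)\le\upsilon_Y(A^{2r+\eta})$. Strassen's theorem now gives a coupling which moves points by at most $2r+\eta$.
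\end{proof}

From now on, $\upsilon$ is a coupling of $X,Y\in\RR$ with distortion at most $\e$. Let $Z$ be its support, with points $z=(x,y)$, $z'=(x',y')$ and distance $d_Z:=\max\{d_X,d_Y\}$. Both projections of $Z$ are onto, and $d_Z-\e\le d_X,d_Y\le d_Z$. For $r\ge2\e$, the $r$-balls about $x$, $y$ and $z$ have comparable measures.

We regard functions on $X$ or $Y$ as functions on $Z$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\upsilon)$. Put
\[P^X_t\Phi(z):=\int_ZH^X_t(x,x')\Phi(z')\,d\upsilon(z'),\]
and define $P^Y_t$ likewise. These are self-adjoint Markov operators with the semigroup property for $t>0$.

If $\Phi$ is $L$-Lipschitz on $Z$, then
\begin{equation}\label{ext}
\Phi^X(x):=\min_{z'\in Z}\{\Phi(z')+Ld_X(x,x')\}
\end{equation}
is $L$-Lipschitz on $X$, and $|\Phi^X-\Phi|\le L\e$. Together with (b) and (e), this gives for $\LIP\Phi\le1$ and $t\le1$
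\begin{equation}\label{easy}
\begin{gathered}
|P^X_t\Phi-\Phi|\le C(\sqrt t+\e),\\
\LIP P^X_t\Phi+\sqrt t\,\|\Delta P_t^X\Phi\|_\infty\le C(1+\e/\sqrt t).
\end{gathered}
\end{equation}
The same holds for $Y$.

\subsection{Transplanting Lipschitz functions}
\begin{proposition}\label{sand}
Let $f$ be Lipschitz on $X\in\RR$, let $1\le p\le\infty$ and $r>0$, and let $L>re^{|K|r^2/6}\|\Lip f\|_p$. There are continuous functions $u\le f\le w$ such that $\|w-u\|_p\le L$ and
\[u(x)\le w(x')\quad\text{whenever }d_X(x,x')\le r.\]
\end{proposition}
\begin{proof}
For $p=\infty$ take $u=f$ and $w=f+r\,\LIP f$. Let $p<\infty$, with conjugate exponent $p'$. On $S:=\{(x,x');d_X(x,x')\le r\}$ consider the convex set of functions
\[\phi_0(x)+\phi_1(x')-f(x)+f(x'),\]
where $\phi_0,\phi_1\ge0$ are continuous and $\|\phi_0\|_p+\|\phi_1\|_p\le L$. If one of them is positive on $S$, take $u=f-\phi_0$ and $w=f+\phi_1$.

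Otherwise, the Hahn-Banach theorem gives a probability measure on $S$ against which all these functions have nonpositive integral. Its marginals are then of the form $\rho_0\upsilon_X$ and $\rho_1\upsilon_X$, and
\begin{equation}\label{hb}
LR\le\int f(\rho_0-\rho_1)\,d\upsilon_X,\qquad R:=\max_i\|\rho_i\|_{p'}\in[1,\infty).
\end{equation}
Take $\nu$ from (g). Let $r'>r$, and let $\Gamma$ be the set of geodesics of length at most $r'$. The $W_s$-distance between the marginals is at most $r$, so $\nu(\Gamma^c)\le(r/r')^s$. By H\"older's inequality and (g),
\[\int_\Gamma\Lip f(\gamma_t)\,d\nu\le\|\Lip f\|_p\,\big\|1_\Gamma\,\rho_t(\gamma_t)^{1/p}\big\|_{L^{p'}(\nu)}\le e^{|K|r'^2/6}R\,\|\Lip f\|_p.\]
Therefore
\[\int f(\rho_0-\rho_1)\,d\upsilon_X\le r'e^{|K|r'^2/6}R\,\|\Lip f\|_p+2\|f\|_\infty(r/r')^s.\]
Letting $s\to\infty$ and then $r'\to r$ contradicts \eqref{hb}.
\end{proof}

\begin{lemma}\label{trans}
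Let $u,w$ be as in Proposition \ref{sand}, let $\delta>0$, and assume $r>\e+2\delta$. There is a Lipschitz function $g$ on $Y$ such that
\[u(x')\le g(y)\le w(x'),\qquad\Lip g(y)\le\frac{w(x')-u(x')}{r-\e-2\delta}\]
for all $y\in Y$ and $(x',y')\in Z$ with $d_Y(y,y')<\delta$. In particular,
\begin{equation}\label{transp}
\|g-f\|_p\le L,\qquad\|\Lip g\|_p\le L/(r-\e-2\delta).
\end{equation}
\end{lemma}
\begin{proof}
Put $U_s(y):=\max\{u(x'');(x'',y'')\in Z,\ d_Y(y,y'')\le s\}$, and let $g$ be the mean of $U_s$ over $s\in[\delta,r-\e-\delta]$. If $d_Y(y,y')\le s\le r-\e-d_Y(y,y')$, then $u(x')\le U_s(y)\le w(x')$. This proves the bounds on $g$.

If $t:=d_Y(y,y_1)\le\delta-d_Y(y,y')$, then $U_{s-t}(y)\le U_s(y_1)\le U_{s+t}(y)$. Integrating in $s$ gives
\[(r-\e-2\delta)|g(y_1)-g(y)|\le t\big(U_{r-\e-\delta+t}(y)-U_{\delta-t}(y)\big)\le t(w(x')-u(x')).\qedhere\]
\end{proof}

\section{Proof of main theorems}
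\subsection{Proof of $(1)$ of Theorem \ref{main}}
In Proposition \ref{sand} with $r=\diam X$, some constant lies between $u$ and $w$. Hence
\begin{equation}\label{bound}
\Lambda(X,p)\le C\,\diam X\qquad(1\le p\le\infty).
\end{equation}

We first vary the space. By \eqref{transp},
\[c_p(f)\le c_p(g)+L\le L\Big(1+\frac{\Lambda(Y,p)}{r-\e-2\delta}\Big).\]
Optimizing in $L$ and $\delta$, we obtain
\[\Lambda(X,p)\le re^{|K|r^2/6}\Big(1+\frac{\Lambda(Y,p)}{r-\e}\Big)\qquad(r>\e).\]
We may assume $0<\e\le D$. The choice $r=\e+\sqrt\e$ gives $\Lambda(X,p)\le\Lambda(Y,p)+C\sqrt\e$. If $K=0$, the infimum over $r$ of the right side is $(\Lambda(Y,p)^{1/2}+\e^{1/2})^2$. The roles of $X$ and $Y$ can be exchanged.

Next we vary the exponent. Let $p<q$. Use the diagonal coupling of $X$ with itself, with $\e=0$, $r=\sigma$ and $\delta=\sigma^2/4$. Put $v:=\inf_x\upsilon_X(B_\delta(x))\ge\delta^N/C$, so that $v^{-\sigma}\le1+C\sigma\log(e/\sigma)$.

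Suppose $|\phi(x)|\le\psi(x')$ whenever $d_X(x,x')<\delta$. Then $\|\phi\|_p\le\|\psi\|_p$ and $\|\phi\|_\infty\le v^{-1/p}\|\psi\|_p$, and therefore
\begin{equation}\label{interp}
\|\phi\|_q\le v^{-\sigma}\|\psi\|_p.
\end{equation}
Apply Proposition \ref{sand} and Lemma \ref{trans} with exponent $p$, and apply \eqref{interp} to $\Lip g$. This gives
\[c_p(f)\le c_q(g)+L\le L\Big(1+\frac{v^{-\sigma}\Lambda(X,q)}{r-2\delta}\Big).\]
Hence $\Lambda(X,p)\le\Lambda(X,q)+C\sigma\log(e/\sigma)$.

Now apply them with exponent $q$. Since $|g(x)-c|\le|f(x')-c|+(w-u)(x')$ for $d_X(x,x')<\delta$, \eqref{interp} gives
\[c_q(f)\le c_q(g)+L\le v^{-\sigma}\big(\Lambda(X,p)\|\Lip f\|_q+L\big)+L.\]
Hence $\Lambda(X,q)\le\Lambda(X,p)+C\sigma\log(e/\sigma)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{heat}}
Put $A_t:=P^X_t-P^Y_t$, let $a_t(z,z')$ be its kernel, and define
\[\theta(t):=\e+\sup\{\|A_t\Phi\|_\infty;\ \LIP\Phi\le1\}.\]
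By \eqref{easy}, $\theta(t)\le C\sqrt t$ for $\e^2\le t\le1$. The semigroup property gives
\begin{equation}\label{ident}
2A_h-A_{2h}=(1-P^X_h)A_h+A_h(1-P^Y_h).
\end{equation}
Multiplying both distances by $t^{-1/2}\ge1$ replaces $\e$ by $\e/\sqrt t$ and $\theta(s)$ by $\theta(ts)/\sqrt t$. It preserves the constants in Theorem \ref{known}, \eqref{easy} and Proposition \ref{sand}. The three claims below use only these constants, so they also apply to the rescaled spaces.

\begin{claim}\label{apriori}
For every $\eta>0$ there is $\e_0>0$ such that $\theta(t)\le\eta\sqrt t$ whenever $t\le1$ and $\e\le\e_0\sqrt t$.
\end{claim}
\begin{proof}
We may assume $t=1$. Let $J^X:=\int_0^\infty e^{-s}P^X_s\,ds$. For $\Phi\in L^2(\upsilon)$,
\[\|\Phi\|_2^2-\langle\Phi,J^X\Phi\rangle=\inf_f\{\|f-\Phi\|_2^2+\|\Lip f\|_2^2\},\]
where $f$ ranges over Lipschitz functions on $X$. By \eqref{transp} with $p=2$, $r=\sqrt\e$ and $\delta=\e$, the corresponding infimum for $Y$ is at most $1+C\sqrt\e$ times this one. By symmetry, $\|J^X-J^Y\|_{2\to2}\le C\sqrt\e$.

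We have $P^X_1=\varphi(J^X)$ and $P^Y_1=\varphi(J^Y)$, where $\varphi(s)=e^{1-1/s}$ is continuous on $[0,1]$. Approximating $\varphi$ by polynomials shows that $\|A_1\|_{2\to2}\to0$ as $\e\to0$, uniformly in the spaces.

Let $\LIP\Phi\le1$, $\Phi(z_0)=0$ and $2\e\le r\le1\le R$. By \eqref{easy}, $\LIP A_1\Phi\le C$. By (c), the part of $\Phi$ outside $B_R(z_0)$ contributes at most $C/R$ to $A_1\Phi$ on $B_r(z_0)$. Averaging over $B_r(z_0)$ gives
\[|A_1\Phi(z_0)|\le Cr+C/R+CR(R/r)^{N/2}\|A_1\|_{2\to2}.\]
Choose $r$ and $R$ first, and then $\e_0$.
\end{proof}

Fix $0<\beta<1/2$ and put
\[\Theta:=\sup_{\e^2\le s\le1}s^{-\beta}\theta(s).\]
Note that $\Theta\ge\e^{1-2\beta}$. For $f$ and $\phi$ in the domains of the Laplacians of $X$ and $Y$ respectively, put
\[\mathcal B(f,\phi):=\langle\Delta_Xf,\phi\rangle-\langle f,\Delta_Y\phi\rangle.\]

\begin{claim}\label{key}
For every $\eta>0$ there is $\e_0>0$ such that the following holds for $\e\le\e_0$. Let $f$ and $\phi$ be $1$-Lipschitz. Assume that they and their Laplacians are bounded by $1$ and vanish outside a ball $B=B_{10}(z_0)\subset Z$. Then $|\mathcal B(f,\phi)|\le\eta\,\Theta\,\upsilon(B)$.
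\end{claim}
\begin{proof}
Put $m:=\upsilon(B)$. Let $\tau\le1/8$ be dyadic, put $\tau_1:=\tau^{1+1/\beta}$, and let $h_0$ be the dyadic number in $[\e^2,2\e^2)$. By Claim \ref{apriori} we may take $\e$ so small, in terms of $\tau$, that
\begin{equation}\label{small}
\e\le\tau_1,\qquad\e/\tau\le\tau^\beta\Theta,\qquad\theta(h)\le h\quad(\tau_1\le h\le\tau).
\end{equation}
It suffices to prove $|\mathcal B(f,\phi)|\le C\tau^\beta\Theta m$ with $C$ independent of $\tau$.

\textit{Step 1: passing to the scale $\tau$.} We have
\[\langle f,A_h\phi\rangle=\int_0^h\big(\langle\Delta_Xf,P^X_s\phi\rangle-\langle P^Y_sf,\Delta_Y\phi\rangle\big)\,ds.\]
So \eqref{easy} gives $|\mathcal B(f,\phi)-h_0^{-1}\langle f,A_{h_0}\phi\rangle|\le C\e m$. Since $\|(1-P^X_h)f\|_1$ and $\|(1-P^Y_h)\phi\|_1$ are at most $hm$, \eqref{ident} gives
\[\big|h^{-1}\langle f,A_h\phi\rangle-(2h)^{-1}\langle f,A_{2h}\phi\rangle\big|\le\theta(h)m.\]
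Summing over $h_0\le h<\tau$, we get $|\mathcal B(f,\phi)-\tau^{-1}\langle f,A_\tau\phi\rangle|\le C\tau^\beta\Theta m$. By polarization, it remains to prove
\begin{equation}\label{goal}
\tau^{-1}|\langle\Phi,A_\tau\Phi\rangle|\le C\tau^\beta\Theta m\qquad\text{for }\Phi=f\pm\phi.
\end{equation}

\textit{Step 2: the Hopf-Lax flow.} Define $\Phi^X$ and $\Phi^Y$ by \eqref{ext} with $L=2$. For $\tau\le s\le2\tau$ put $U^X:=Q_s\Phi^X$ and $U^Y:=Q_s\Phi^Y$. The minimizers in the definition of $Q_s$ lie within distance $4s$. Hence $U^X$ and $U^Y$ are $4$-Lipschitz, vanish outside $B_{12}(x_0)$ and $B_{12}(y_0)$ respectively, and satisfy
\begin{equation}\label{close}
|U^X-\Phi|\le C\tau,\qquad|U^X-U^Y|\le C\e.
\end{equation}
The last bound follows by using a point of $Z$ over a minimizer in one space as a competitor in the other. Put $\mathcal E(U):=\|\Lip U\|_2^2$. Integrating (f) and using \eqref{close} at $s=\tau$ and $s=2\tau$, we obtain
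\begin{equation}\label{hj}
\Big|\frac1\tau\int_\tau^{2\tau}\big(\mathcal E(U^Y)-\mathcal E(U^X)\big)\,ds\Big|\le\frac{C\e m}\tau.
\end{equation}

\textit{Step 3: Laplacian bounds.} Let $0<h\le\tau$ and $x\in X$, and let $x'$ be a minimizer for $U^X(x)$. The function $\Phi^X(x')+d_X(\cdot,x')^2/2s$ touches $U^X$ from above at $x$. So (c) gives $P^X_hU^X-U^X\le Ch/\tau$.

For a second bound, integrate $U^X(x_1)\le\Phi^X(x_2)+d_X(x_1,x_2)^2/2s$ against an optimal coupling of the heat kernel measures at $x$ and $x'$. By (c),
\[(P^X_hU^X-U^X)(x)\le(P^X_h\Phi^X-\Phi^X)(x')+Ch\le C(h+\theta(h)).\]
Here we used $|\Phi^X-\Phi|\le2\e$ and
\[P^X_h\Phi-\Phi=(P^X_hf-f)\pm(P^Y_h\phi-\phi)\pm A_h\phi.\]

The function $P^X_hU^X-U^X$ has integral zero. By (c) and Chebyshev's inequality, its $L^1$-norm outside $B_{13}(x_0)$ is at most $Chm$. Thus the two upper bounds imply
\begin{equation}\label{lone}
\|(1-P^X_h)U^X\|_1\le Cm\min\{h/\tau,\ h+\theta(h)\}.
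\end{equation}
The same holds on $Y$.

\textit{Step 4: comparison of energies.} Put $E^X_h(U):=h^{-1}\langle U,(1-P^X_h)U\rangle$, and define $E^Y_h$ likewise. Then $E^X_h(U^X)\to\mathcal E(U^X)$ as $h\to0$, and
\[E^X_h(U)-E^X_{2h}(U)=(2h)^{-1}\|(1-P^X_h)U\|_2^2.\]
For $h<h_0$ we use \eqref{lone} and $\|(1-P^X_h)U^X\|_\infty\le C\sqrt h$. Summing gives $|\mathcal E(U^X)-E^X_{h_0}(U^X)|\le C\e m/\tau$, and likewise on $Y$.

For $h\ge h_0$ we use \eqref{lone} and
\[\|(1-P^X_h)U^X-(1-P^Y_h)U^Y\|_\infty\le C\theta(h),\]
which follows from \eqref{close}. We conclude that $\mathcal E(U^Y)-\mathcal E(U^X)$ differs from $E^Y_\tau(U^Y)-E^X_\tau(U^X)$ by at most
\[Cm\Big(\frac\e\tau+\sum_{h_0\le h<\tau}\theta(h)\min\Big\{\frac1\tau,1+\frac{\theta(h)}h\Big\}\Big)\le Cm\Big(\frac\e\tau+\frac{\tau_1^\beta\Theta}\tau+\tau^\beta\Theta\Big).\]
Here we split the sum at $\tau_1$ and used \eqref{small}. The right side is at most $C\tau^\beta\Theta m$.

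Finally, by \eqref{close}, $E^Y_\tau(U^Y)-E^X_\tau(U^X)$ differs from $\tau^{-1}\langle U^X,A_\tau U^X\rangle$ by at most $C\e m/\tau$. The latter differs from $\tau^{-1}\langle\Phi,A_\tau\Phi\rangle$ by
\[\tau^{-1}|\langle U^X-\Phi,A_\tau(U^X+\Phi)\rangle|\le C\theta(\tau)m\le C\tau^\beta\Theta m.\]
Averaging over $s$ and using \eqref{hj} proves \eqref{goal}.
\end{proof}

\begin{claim}\label{contract}
There is $\e_0>0$ such that $\theta(1)\le\Theta/2$ whenever $\e\le\e_0$.
\end{claim}
\begin{proof}
Let $\LIP\Phi\le1$, $\Phi(z_0)=0$ and $\e^2\le\kappa<1/4$. Put $I(s):=P^X_{1-s}P^Y_s\Phi(z_0)$. By \eqref{easy},
\begin{align*}
|P^X_1\Phi(z_0)-I(\kappa)|&=|P^X_{1-\kappa}A_\kappa\Phi(z_0)|\le\theta(\kappa),\\
|I(1-\kappa)-P^Y_1\Phi(z_0)|&=|A_\kappa P^Y_{1-\kappa}\Phi(z_0)|\le C\theta(\kappa).
\end{align*}
For $\kappa\le s\le1-\kappa$ we have $I'(s)=-\mathcal B(f,\phi)$, where $f=H^X_{1-s}(x_0,\cdot)$ and $\phi=P^Y_s\Phi$.

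Take a maximal $1$-separated set $\{x_j\}$ in $X$ and points $z_j=(x_j,y_j)\in Z$. By (a) and (d), there is a partition of unity $\{\chi_j\}$ with $\chi_j$ supported in $B_2(x_j)$ and with bounded Lipschitz constants and Laplacians. Let $\tilde\chi_j$ be the cutoff on $Y$ given by (d), with center $y_j$ and $r=4$. Since the Laplacians are local,
\[\mathcal B(f,\phi)=\sum_j\mathcal B(\chi_jf,\tilde\chi_j\phi).\]
Put $d_j:=d_X(x_0,x_j)$. By (b) and \eqref{easy}, Claim \ref{key} applies after dividing $\chi_jf$ by $C_\kappa e^{-d_j^2/C}/\upsilon_X(B_1(x_0))$ and $\tilde\chi_j\phi$ by $C_\kappa(1+d_j)$. Summing over $j$ with (a) gives $|I'(s)|\le C_\kappa\eta\Theta$. Thus
\[\theta(1)\le(\e^{2\beta}+C\kappa^\beta+C_\kappa\eta)\Theta.\]
Choose $\kappa$, then $\eta$, and then $\e_0$.
\end{proof}

We now finish the proof of Theorem \ref{heat}. By rescaling, Claim \ref{contract} gives $t^{-\beta}\theta(t)\le\Theta/2$ for $(\e/\e_0)^2\le t\le1$. For the remaining $t\in[\e^2,1]$ we have $t^{-\beta}\theta(t)\le Ct^{1/2-\beta}\le C\e^{1-2\beta}$. Since $\Theta$ is finite, it follows that $\Theta\le C\e^{1-2\beta}$, that is,
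\[\theta(t)\le C\sqrt t\,(\e/\sqrt t)^{1-2\beta}\qquad(\e^2\le t\le1).\]
The identity $A_{2t}=A_tP^X_t+P^Y_tA_t$ reads
\[a_{2t}(z,z')=A_t\big(H^X_t(\cdot,x')\big)(z)+A_t\big(H^Y_t(\cdot,y)\big)(z').\]
By (a) and (b), for $\e^2\le t\le1/2$ we obtain
\[|a_{2t}(z,z')|\le C\Big(\frac\e{\sqrt t}\Big)^{1-2\beta}\frac{(1+d_X(x,x')/\sqrt t)^N}{\upsilon_X(B_{\sqrt t}(x))}.\]
Choose $\beta$ with $1-2\beta>\alpha$, and take a weighted geometric mean of this bound and the Gaussian upper bound (b). For times in $[\e^2,2\e^2]$, (b) alone suffices. \hfill$\Box$

\subsection{Proof of $(2)$ of Theorem \ref{main}}
The case $p=\infty$ is clear, so let $1<p<\infty$. By symmetry it suffices to prove $\Lambda(X,p)\le\Lambda(Y,p)+C\e^\alpha$. By \eqref{bound} we may assume that $\e/\diam X$ is small. After rescaling, which changes $K$ and $D$ in a controlled way, we may assume $\diam X=1$.

Put $\lambda:=\lambda_{1,p}(X)$. Then $C^{-1}\le\lambda\le C$, by \eqref{bound} and by testing with a distance function. It therefore suffices to prove
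\begin{equation}\label{aim}
\lambda_{1,p}(Y)\le\lambda+C\e^\alpha.
\end{equation}
Choose a Lipschitz function $f$ on $X$ with $c_p(f)=1$ such that $G:=\Lip f$ satisfies $\|G\|_p^p\le\lambda+\e$. For $0<t\le1$ put
\begin{gather*}
f_t:=P^X_tf,\qquad G_t:=\Lip f_t,\qquad V:=G^{p/2},\\
M_t:=e^{|K|t}(P^X_t(G^p))^{1/p},\qquad e_t:=M_t^p-G_t^p.
\end{gather*}
By \eqref{be}, $e_t\ge0$. Let $b$ be as in Lemma \ref{hyper}. That lemma and \eqref{be} give
\begin{equation}\label{hyp2}
e^{2|K|h}P^X_h(G_{bh}^2)\le M_{(b+1)h}^2.
\end{equation}
Applying \eqref{bl} to $f_{bh}$ at time $h=t/(b+1)$, we deduce
\begin{equation}\label{lap}
t(\Delta f_t)^2\le C(M_t^2-G_t^2)\le CM_t^{2-p}e_t.
\end{equation}

\begin{claim}\label{reg}
For $0<t\le1$, each of the quantities
\[1-c_p(f_t),\qquad\int e_t\,d\upsilon_X,\qquad\iint|V(x)-V(x')|^2H^X_{2t}(x,x')\,d\upsilon_X\,d\upsilon_X\]
is at most $C(t+\e)$.
\end{claim}
\begin{proof}
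Since $\|G_t\|_p^p\ge\lambda c_p(f_t)^p$ and $c_p(f_t)\le1$, we have
\begin{equation}\label{def}
\int e_t\,d\upsilon_X\le C(t+\e+1-c_p(f_t)).
\end{equation}
If $p\ge2$, then $\frac d{dt}\|f_t-c\|_p^2\ge-2(p-1)\|G_t\|_p^2\ge-C$ for every constant $c$. So $1-c_p(f_t)\le Ct$.

If $p<2$, put $\mathcal D(t):=\sup_{s\le t}\int e_s\,d\upsilon_X$. By \eqref{lap} and H\"older's inequality, $\|\Delta f_s\|_p\le C(\mathcal D(t)/s)^{1/2}$ for $s\le t$. Hence
\[1-c_p(f_t)\le\|f-f_t\|_p\le C(t\mathcal D(t))^{1/2}.\]
With \eqref{def} this gives $\mathcal D(t)\le C(t+\e)$. The first two bounds follow in both cases.

For the third, use the elementary inequality
\[(x^{p/2}-c^{p/2})^2\le C\big(x^p-c^p-pc^{p-1}(x-c)\big)\qquad(x,c\ge0)\]
with $c=P^X_tG$. Together with \eqref{be} it gives
\[P^X_t(V^2)-(P^X_tV)^2\le C\big(P^X_t(G^p)-(P^X_tG)^p\big)\le Ce_t.\]
The integral of the left side is half of the third quantity.
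\end{proof}

Let $h$ be dyadic with $\e\le h\le1/(2b)$. We write $\ell$ for a factor $(1+d_X(x,x')/\sqrt h)^C$. Let $\mu_{h,x}$ be the probability measure proportional to $(1+d_X(x,\cdot)^2/h)^{-N-2}\upsilon_X$. By (a) and (b),
\begin{equation}\label{mu}
\begin{gathered}
\mu_{h,x'}\le C\ell\mu_{h,x},\qquad C^{-1}\mu_{h,x}\le\mu_{2h,x}\le C\mu_{h,x},\\
H^X_t(x,\cdot)\upsilon_X\le C\mu_{h,x}\quad(h\le t\le2bh),\\
\mu_{h,x}\le C\sum_{j\ge0,\ 2^jh\le2}4^{-j}H^X_{2^jh}(x,\cdot)\upsilon_X.
\end{gathered}
\end{equation}
Let $\mathrm{Var}_h(x)$ be the variance of $V$ with respect to $\mu_{h,x}$. Define a local size $\omega_h>0$ and a relative oscillation $\zeta_h\ge0$ of the gradient by
\[\omega_h(x)^p:=\int G^p\,d\mu_{h,x},\qquad\zeta_h^2\omega_h^p:=\mathrm{Var}_h+\frac1h\int_{bh}^{2bh}e_t\,dt.\]
By \eqref{mu}, $\zeta_h\le C$ and $\omega_h(x')\le C\ell\omega_h(x)$. By \eqref{mu}, Claim \ref{reg} and the Cauchy-Schwarz inequality,
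\begin{equation}\label{ints}
\int\omega_h^p\,d\upsilon\le C,\qquad\int\zeta_h^2\omega_h^p\,d\upsilon\le Ch,\qquad\int\zeta_h\omega_h^p\,d\upsilon\le C\sqrt h.
\end{equation}

\begin{claim}\label{local}
Put $\psi_h:=\omega_h^{p-2}$. For $t,t'\in[bh,2bh]$,
\begin{gather}
|\psi_h(x')-\psi_h(x)|\le C\ell\zeta_h(x)\psi_h(x),\qquad|\psi_{2h}-\psi_h|\le C\zeta_h\psi_h,\label{l1}\\
|M_t^2-\omega_h^2|\le C(\zeta_h+h)\omega_h^2,\label{l2}\\
|f_t(x')-f_t(x)|\le C\ell\sqrt h\,\omega_h(x),\qquad|f_t-f_{t'}|\le C\sqrt h\,\zeta_h\omega_h\ \text{ a.e.}\label{l3}
\end{gather}
\end{claim}
\begin{proof}
Let $\mu\le c\mu_{h,x}$ be a probability measure. Comparing $V^2$ with $(\int V\,d\mu_{h,x})^2$ gives
\begin{equation}\label{avg}
\Big|\int G^p\,d\mu-\omega_h(x)^p\Big|\le2(c+1)\mathrm{Var}_h(x)^{1/2}\omega_h(x)^{p/2}.
\end{equation}
With \eqref{mu}, this proves \eqref{l1} and \eqref{l2}. The first bound in \eqref{l3} follows by integrating $G_t\le M_t\le C\omega_h$ along a geodesic.

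For the second, it suffices to show $h(\Delta f_t)^2\le C\omega_h^{2-p}(e_t+\mathrm{Var}_h)$ and integrate in $t$. Where $M_t^p\ge\omega_h^p/2$, this is \eqref{lap}. Elsewhere, \eqref{avg} gives $\mathrm{Var}_h\ge\omega_h^p/C$, while \eqref{lap} gives $h(\Delta f_t)^2\le C\omega_h^2$.
\end{proof}

Put $\delta_h:=(\e/\sqrt h)^\alpha$. By Theorem \ref{heat}, the integrals of $\ell|a_h|$ and $\ell|a_{2h}|$ in either variable are at most $C\delta_h$. By (b), those of $\ell H^X_h$ are at most $C$. Define
\[T_h(\psi,v):=\frac1h\iint\psi(z)(v(z)-v(z'))^2a_h(z,z')\,d\upsilon\,d\upsilon,\qquad\mathcal T_h:=T_h(\psi_h,f_{bh}).\]

\begin{claim}\label{tele}
We have $|\mathcal T_h|\le C\e^\alpha$ for all dyadic $h\in[\e,1/(2b)]$.
\end{claim}
\begin{proof}
For the largest such $h$, \eqref{l3} and \eqref{ints} give $|\mathcal T_h|\le C\delta_h\le C\e^\alpha$. Moreover $\sum_{\e\le h\le1}(\delta_h\sqrt h+\delta_h^2)\le C\e^\alpha$. So it suffices to prove
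\[|\mathcal T_h-\mathcal T_{2h}|\le C(\delta_h\sqrt h+\delta_h^2).\]
Write $\psi=\psi_h$ and $v=f_{bh}$. By \eqref{l1} and \eqref{l3}, replacing $(\psi,v)$ by $(\psi_{2h},f_{2bh})$ changes $T_{2h}$ by at most
\[C\iint\ell\,\big(\zeta_h\omega_h^p(x)+\zeta_h\omega_h^p(x')\big)|a_{2h}|\,d\upsilon\,d\upsilon\le C\delta_h\sqrt h.\]
It remains to estimate $T_h(\psi,v)-T_{2h}(\psi,v)$. This is $(2h)^{-1}$ times the integral of $\psi(z)(v(z)-v(z''))^2$ against the kernel of $2A_h-A_{2h}$. With $L:=1-P^X_h$, \eqref{ident} reads
\[2A_h-A_{2h}=LA_h+A_hL+A_h^2.\]
By \eqref{l3} and \eqref{ints}, the term $A_h^2$ contributes at most $C\delta_h^2$.

Let $L(z',dz)$ be the Dirac mass at $z'$ minus $H^X_h(x',x)\,d\upsilon(z)$. By symmetry of the kernels, the other two terms contribute
\[\frac1{2h}\iiint(\psi(z)+\psi(z''))(v(z)-v(z''))^2\,L(z',dz)\,a_h(z',z'')\,d\upsilon(z'')\,d\upsilon(z').\]
Replace $\psi(z)+\psi(z'')$ by $2\psi(z')$. By \eqref{l1}, \eqref{l3} and \eqref{ints}, the error is at most $C\delta_h\sqrt h$. Both $L(z',\cdot)$ and $a_h(z',\cdot)\upsilon$ have total mass zero, so what remains is
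\[-\frac2h\int\psi\cdot Lv\cdot A_hv\,d\upsilon.\]
Since $Lv=f_{bh}-f_{(b+1)h}$, \eqref{l3} gives
\begin{equation}\label{lv}
|Lv|\le C\sqrt h\,\zeta_h\omega_h,\qquad|A_hv|\le C\delta_h\sqrt h\,\omega_h.
\end{equation}
So this term is also at most $C\delta_h\sqrt h$ in absolute value.
\end{proof}

We now prove \eqref{aim}. Let $h$ be the dyadic number in $[\e,2\e)$, and drop the index $h$ from $\omega,\zeta,\delta$. Then $h\le C\delta$ and $\delta^2\le\e^\alpha$. Put $v:=f_{bh}$ and $M:=M_{(b+1)h}$. Our test function on $Y$ is
\[g:=P^Y_hv=f_{(b+1)h}-A_hv.\]
By Claim \ref{reg}, \eqref{lv} and \eqref{ints},
\begin{equation}\label{denom}
c_p(g)\ge1-Ch-C\delta\sqrt h\ge1-C\e^\alpha.
\end{equation}
Define
\[S^X(z):=\frac1{2h}\int(v(z)-v(z'))^2H^X_h(x,x')\,d\upsilon(z'),\]
and define $S^Y$ in the same way with $H^Y_h(y,y')$. Then
\[|S^X-S^Y|\le C\delta\omega^2,\qquad\int\omega^{p-2}(S^X-S^Y)\,d\upsilon=\mathcal T_h/2.\]
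Apply \eqref{var} on $Y$ to the conditional expectation of $v$ given $y$. By Jensen's inequality, $(\Lip g)^2\le e^{2|K|h}S^Y$. On $X$, \eqref{var}, \eqref{hyp2} and \eqref{lv} give
\[S^X=\frac{P^X_h(v^2)-(P^X_hv)^2+(Lv)^2}{2h}\le M^2+C\zeta^2\omega^2.\]
Hence $0\le S^Y\le M^2+\xi$, where $\xi:=S^Y-S^X+C\zeta^2\omega^2$.

By \eqref{l2}, both $M^2$ and $M^2+\xi$ lie in $[0,C\omega^2]$ and differ from $\omega^2$ by at most $C(\zeta+\delta)\omega^2$. On a bounded interval $[0,C]$ we have $|s^{p/2}-1-\frac p2(s-1)|\le C(s-1)^2$. Applying this to $M^2/\omega^2$ and $(M^2+\xi)/\omega^2$ yields
\[(S^Y)^{p/2}\le M^p+\frac p2\omega^{p-2}\xi+C(\zeta+\delta)^2\omega^p.\]
Integrating, and using \eqref{ints} and Claim \ref{tele}, we get
\[\|\Lip g\|_p^p\le\lambda+C(h+|\mathcal T_h|+\delta^2)\le\lambda+C\e^\alpha.\]
Together with \eqref{denom}, this proves \eqref{aim}. \hfill$\Box$

\section{Sharpness and applications}
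\textit{Proof of $(3)$ of Theorem \ref{main}.}

For $0\le a\le1/2$, let $X_a$ be the interval $[-1,1]$ with the probability density
\[\rho_a(x):=\frac{\min\{1-|x|,\,1-a\}}{1-a^2}.\]
This density is concave, so $X_a$ is an $\mathrm{RCD}(0,2)$ space. It is also a limit of thin convex surfaces of revolution. After a fixed rescaling, all $X_a$ belong to $\RR$.

For $x\ge0$ we have $\int_x^1\rho_a\le\frac{1+a}2\rho_a(x)$, with equality at $x=0$. Hence $\|f-f(0)\|_1\le\frac{1+a}2\|f'\|_1$, and approximations of the sign function show that
\[\Lambda(X_a,1)=(1+a)/2.\]
The monotone coupling of $X_0$ and $X_a$ is symmetric about the origin. It pairs $x\ge0$ with $y\ge0$, where
\[1-y=(1-x)\sqrt{1-a^2}\quad(y\ge a),\qquad\frac y{1+a}=x-\frac{x^2}2\quad(y\le a).\]
In both cases $|x-y|\le3a^2$. Thus $\DD(X_0,X_a)\le6a^2$, while $\Lambda(X_a,1)-\Lambda(X_0,1)=a/2$. So the exponent $1/2$ cannot be increased.

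For the unit interval with Lebesgue measure, the classical formula (see \cite{Va}) is
\begin{equation}\label{interval}
\lambda_{1,p}^{1/p}=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}=2+\frac{2\log p}p+O\Big(\frac1p\Big)\qquad(p\to\infty).
\end{equation}
Taking $q=\infty$ shows that the term $\sigma\log(e/\sigma)$ is needed.

Finally, multiplying the distance of $X$ by $1-s$ changes $\Lambda(X,p)$ by $s\Lambda(X,p)$, and moves $X$ by at most $s\,\diam X$ with respect to $\DD$. This excludes $\alpha>1$. \hfill$\Box$

\medskip
Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$. If $X$ is a point, put $\lambda_j(X):=\infty$ for $j\ge1$.

\begin{corollary}\label{spec}
For $X,Y\in\RR(N,K,D)$ and $0<\alpha<1$,
\[\sup_{j\ge1}\big|\lambda_j(X)^{-1/2}-\lambda_j(Y)^{-1/2}\big|\le C(N,K,D,\alpha)\,\DD(X,Y)^\alpha.\]
\end{corollary}
\begin{proof}
Theorem \ref{heat} and Schur's test give $\|A_t\|_{2\to2}\le C(\e/\sqrt t)^\alpha$ for $\e^2\le t\le1$. For $t<\e^2$ this bound is trivial. By the min-max principle on $L^2(\upsilon)$, the same bound holds for $|e^{-t\lambda_j(X)}-e^{-t\lambda_j(Y)}|$ when $t\le1$.

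By \eqref{bound}, $\lambda_1\ge1/C$. Hence the bound at $t=1$ implies that this difference is at most $Cte^{-t/C}\e^\alpha$ for $t\ge1$. Now use
\[\lambda^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-t\lambda}t^{-1/2}\,dt.\qedhere\]
\end{proof}

Grosjean \cite{Gr} proved that $(\lambda_{1,p}(M))^{1/p}\to2/\diam M$ as $p\to\infty$. Honda \cite{Ho} showed by compactness that this convergence is uniform under the hypothesis below. We obtain the rate, which is sharp by \eqref{interval}.

\begin{corollary}\label{gros}
Let $M$ be a closed $n$-dimensional Riemannian manifold with $(\diam M)^2\mathrm{Ric}_M\ge K$. Then for all $2\le p<\infty$,
\[\big|\diam M\,(\lambda_{1,p}(M))^{1/p}-2\big|\le C(n,K)\frac{\log p}p.\]
\end{corollary}
\begin{proof}
Rescale so that $\diam M=1$. Testing with a distance function gives $\Lambda(M,p)\ge1/C(n,K)$ for all $p$. Apply Theorem \ref{main} $(1)$ with $X=Y=M$ and $q=\infty$.
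\end{proof}

\end{document}
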